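\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{notation}[theorem]{Notation}
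\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Log terminal $G$-Fano threefolds of genus 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify log terminal Fano threefolds of genus $12$ on which a finite group acts so that the invariant class group is generated by the canonical class. Besides the smooth and the one-nodal threefolds of Prokhorov's theorem there is exactly one such variety, and it is not Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. By a \emph{Fano threefold} we mean a projective threefold $X$ with log terminal singularities and ample $-K_X$. Its \emph{genus} is $\g(X):=\dim|-K_X|-1$. If $K_X$ is Cartier, then $-K_X^3=2\g(X)-2$. Our starting point is the following result of Prokhorov.

\begin{theorem}[{\cite[Theorem 1.3]{P16}}]\label{old}
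Let $X$ be a Fano threefold of genus $12$ with terminal Gorenstein singularities and $\Pic(X)=\ZZ\cdot K_X$. Suppose that $\rk\Cl(X)^G=1$ for a finite group $G$ acting on $X$. Then either $X$ is smooth, or $X$ has a single node and is the anticanonical image of the blowup of $\PP^3$ along a smooth rational quintic.
\end{theorem}

For such $X$ the group $\Cl(X)$ is torsion free and contains $\Pic(X)$ as a primitive sublattice. So the hypotheses imply
\begin{equation}\label{hyp}
\Cl(X)^G=\ZZ\cdot K_X .
\end{equation}
The varieties produced by the equivariant minimal model program \cite{P21} need not be Gorenstein. We keep only \eqref{hyp}, and drop the assumptions that $X$ is Gorenstein, terminal, and of Picard number one.

\begin{theorem}\label{main}
Let $X$ be a log terminal Fano threefold of genus $12$ with an action of a finite group $G$ satisfying \eqref{hyp}. Then one of the following holds:
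\begin{enumerate}
\item[(i)] $X$ is smooth and $\Pic(X)=\ZZ\cdot K_X$;
\item[(ii)] $X$ has a single node and is the anticanonical image of the blowup of $\PP^3$ along a smooth rational quintic lying on no quadric;
\item[(iii)] $X$ is isomorphic to the threefold $X_\star$ of Proposition \ref{pentagon}.
\end{enumerate}
The threefold $X_\star$ has one singular point, of type $\frac12(1,1,1)$, Picard number $5$, and degree $-K_{X_\star}^3=45/2$. It does admit a finite group satisfying \eqref{hyp}, and the order of any such group is divisible by $5$.
\end{theorem}

\begin{corollary}
In Theorem \ref{main} the singularities of $X$ are always terminal. The conclusion of Theorem \ref{old} holds as soon as $K_X$ is Cartier, or $X$ has Picard number one, or $5\nmid |G|$.
\end{corollary}

The hypothesis on singularities is optimal. The cone over a very general K3 surface of degree $22$ is log canonical, has genus $12$, and satisfies \eqref{hyp}. Nor can \eqref{hyp} be weakened to $\rk \Cl(X)^G=1$. Indeed, blowing up a rational quintic on a smooth quadric surface in $\PP^3$ leads to a Gorenstein Fano threefold of genus $12$ with $\Cl(X)=\ZZ\cdot\frac12K_X$, singular along a twisted cubic.

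Let us mention related work. One-nodal Fano threefolds of Picard number one are classified in \cite{KP}, and K-semistable degenerations of smooth threefolds of genus $12$ are studied in \cite{KLPZ} through their K3 sections. Mukai \cite{Mu} introduced Brill--Noether general K3 surfaces. He announced that they, and the canonical Gorenstein Fano threefolds whose anticanonical class has no movable decomposition, admit his Grassmannian models. Complete proofs for K3 surfaces of Picard number one and for factorial terminal threefolds are given in \cite{BKM}, where the more general statements are listed as open. We therefore prove the genus $12$ case that we need (\S\ref{s-general}).

In \S\ref{s-mmp} we follow Alexeev's method \cite{Al} (see also \cite{Me}) to show that $|-K_X|$ maps $X$ birationally onto a canonical Gorenstein Fano threefold $V$. If the K3 section of $V$ is Brill--Noether general, then $V$ is smooth. Otherwise $G$ permutes the divisor classes that violate Brill--Noether generality, and there are very few of them. In \S\ref{s-proof} we show that only two configurations are compatible with \eqref{hyp}. The corresponding threefolds are determined in \S\S\ref{s-quintic}--\ref{s-comb}. Theorem \ref{old} itself is not used.

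\section{Preliminaries}

\begin{notation}
Let $S$ be a smooth K3 surface, $\Lambda=\Pic(S)$, and let $H\in\Lambda$ be nef with $H^2=22$. A \emph{root} is a class of square $-2$. A class $D$ has \emph{type} $(d,s)$ if its degree $H\cdot D$ equals $d$ and $D^2=s$. Put
\[
\Delta(D):=(H\cdot D)^2-22D^2 .
\]
By the Hodge index theorem $\Delta$ is a positive definite quadratic form on $\Lambda/\ZZ H$. We call $D$ \emph{special} if $0<\Delta(D)<44$. Up to sign and multiples of $H$ we have $0\le d\le 11$, and a special class is then of one of eleven types:
\begin{equation}\label{types}
\begin{array}{c|cccccc|ccc|cc}
d&1&2&3&4&5&6&7&8&9&10&11\\
s&0&0&0&0&0&0&2&2&2&4&4\\ \hline
\Delta&1&4&9&16&25&36&5&20&37&12&33
\end{array}
\end{equation}
For each of them Riemann--Roch gives
\begin{equation}\label{BN}
h^0(D)\,h^0(H-D)\ge (s/2+2)(s/2+13-d)>12 .
\end{equation}
These are the Brill--Noether special classes of \cite{Mu,GLT}.
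\end{notation}

\begin{setup}\label{setup}
Let $V\subset\PP^{13}$ be a canonical Gorenstein Fano threefold of genus $12$ embedded by $H=-K_V$. Let $\bar S$ be a very general hyperplane section, $S\to\bar S$ its minimal resolution, and $\Lambda=\Pic(S)$. By \cite{RS} the restriction $\Cl(V)\to\Cl(\bar S)$ is an isomorphism. So we have a surjection
\[
\Lambda\longrightarrow\Cl(\bar S)=\Cl(V),\qquad D\longmapsto\bar D .
\]
Its kernel is spanned by the exceptional curves and contains all roots orthogonal to $H$. An element of $\Cl(V)$ is said to be of type $(d,s)$ if it has a lift of this type.
\end{setup}

\begin{lemma}\label{lifts}
In the notation of \ref{setup} the following holds.
\begin{enumerate}
\item[(i)] $\Aut(V)$ permutes the elements of $\Cl(V)$ of any given type.
\item[(ii)] If $D_1$, $D_2$ have the same degree and $\bar D_1\ne\bar D_2$, then $\Delta(D_1-D_2)\ge88$.
\item[(iii)] Let $d>0$ and $s\ge0$. If $\Lambda$ has no class of type $(d',s)$ with $0<d'<d$, then each element of $\Cl(V)$ of type $(d,s)$ has a nef lift of this type.
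\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is spanned by the exceptional curves and the proper transforms of restrictions of divisors on $V$. Parallel transport in the equisingular family of general hyperplane sections therefore identifies the lattices of any two very general sections, compatibly with the maps to $\Cl(V)$. This gives (i). In (ii) the class $D_1-D_2\in H^\perp$ is neither zero nor a root, so its square is at most $-4$. For (iii), make a lift nef by successive reflections in $(-2)$-curves on which it is negative. By assumption the degree cannot drop, so all these curves are exceptional.
\end{proof}

\begin{lemma}\label{extend}
Let $N\in\Lambda$ be nef, and either big or primitive. Then the restriction $H^0(V,H-\bar N)\to H^0(\bar S,H-\bar N)$ is bijective.
\end{lemma}

\begin{proof}
We have $H^1(\bar S,\bar N+jH)=0$ for $j\ge0$. This is Kawamata--Viehweg vanishing unless $j=0$ and $\bar N^2=0$. In that case $N$ is the class of an elliptic curve disjoint from the exceptional curves, and $H^1(\bar S,\bar N)=H^1(S,N)=0$. By duality $H^1(\bar S,-\bar N-jH)=0$.

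The restriction of a reflexive sheaf to a general hyperplane section is reflexive. So the maps
\[
H^1(V,-\bar N-(j+1)H)\longrightarrow H^1(V,-\bar N-jH),\qquad j\ge0,
\]
are surjective. These groups vanish for $j\gg0$, whence $H^1(V,-\bar N)=0$. Also $H^0(V,-\bar N)=0$.
\end{proof}

\begin{lemma}\label{degrees}
Assume that $\Lambda$ has no special class with $\Delta\le25$. Then a linear system on $V$ or on $\bar S$ without fixed components and of dimension at least $1$, $2$, $3$, $4$, $5$ has degree at least $6$, $9$, $11$, $13$, $15$, respectively. If there is no class of type $(6,0)$, the first bound becomes $7$.
\end{lemma}

\begin{proof}
A system of degree $<22$ on $V$ restricts injectively to $\bar S$. Let $F$ be the class of the proper transform of the system on $S$. Either $F=kF_0$ with $F_0$ elliptic and $\dim|F|=k$, or $\dim|F|=1+F^2/2$ \cite{SD}. It remains to use $\Delta(F_0)>25$, respectively $\Delta(F)>25$.
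\end{proof}

\section{MMP and the anticanonical system}\label{s-mmp}

In this section $X$ and $G$ are as in Theorem \ref{main}, and $\cM:=|-K_X|$. The proper transform of $\cM$ on any birational model is again denoted by $\cM$, and $M$ is its general member.

\begin{proposition}\label{model}
The system $\cM$ has no fixed components and maps $X$ birationally onto a threefold $V$ as in \ref{setup}. There are birational $G$-morphisms
\[
X\xleftarrow{\ f\ }Y\xrightarrow{\ \pi\ }V
\]
such that $Y$ is terminal and $K_Y=\pi^*K_V$.
\end{proposition}

By \eqref{hyp}, a non-zero effective divisor $D$ with invariant class satisfies $D\sim-mK_X$ for some $m\ge1$. Hence $h^0(-K_X-D)\le1$. Thus $\cM$ has no fixed components, and we obtain the following.

\begin{lemma}\label{span}
Let $D$ be a general member of a $G$-invariant linear system of positive dimension without fixed components on a birational $G$-model of $X$. Then the image of $D$ under $\cM$ spans at least a hyperplane in $\PP^{13}$.
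\end{lemma}

\begin{lemma}\label{surface}
Let $\psi:X\dashrightarrow B$ be a dominant $G$-map to a smooth projective surface, $c\in\Pic(B)^G$ a base point free class, and $j\in\{1,2\}$. Assume that $-K_X-\psi^*(c+(j-1)K_B)$ is effective. Then there is a birational $G$-morphism $B\to B'$ onto a smooth surface such that the image $c'$ of $c$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $B'$ is a $G$-conic bundle over $\PP^1$ with fiber $A$, and $c'\cdot A\le2j$;
\item[(ii)] $B'$ is a del Pezzo surface, $\rk\Pic(B')^G=1$, and $c'\equiv-\mu K_{B'}$ with $\mu\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $X$ is rationally connected \cite{Zh}. So $B$ is rational, and $X$ has no non-zero reflexive $2$-forms \cite[Theorem 5.1]{GKKP}. The differential of $\psi$ embeds $\cO_X(\psi^*K_B)$ into $\Omega_X^{[2]}$, so $\psi^*K_B$ is not effective. By \eqref{hyp}, $\psi^*K_B\sim mK_X$ with $m\ge1$. Therefore $\psi^*(c+jK_B)$ is a non-negative multiple of $K_X$, and $\kappa(B,K_B+c/j)\le0$.

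Run the equivariant $(K_B+c/j)$-MMP. Its steps are $K$-negative because $c$ is nef. If it ends with a Mori fiber space, we are done. Otherwise abundance gives $K+c/j\equiv0$ on the resulting surface, and we continue with the equivariant $K$-MMP.
\end{proof}

\begin{lemma}\label{big}
Any $G$-invariant subsystem $\cM'\subset\cM$ of codimension at most one maps $X$ onto a threefold.
\end{lemma}

\begin{proof}
If the image is a curve, its fibers contradict Lemma \ref{span}. If it is a surface, let $B$ be an equivariant resolution of it and $c$ the hyperplane class. Apply Lemma \ref{surface} with $j=1$. In case (i) the image of $\psi^{-1}(A)$ under $\cM$ spans at most $\PP^3$, contrary to Lemma \ref{span}. In case (ii) we get $13\le h^0(c')\le h^0(-K_{B'})\le10$.
\end{proof}

\begin{lemma}\label{scroll}
There is no dominant $G$-map $\psi:X\dashrightarrow B$ to a surface whose general fiber is mapped by $\cM$ birationally onto a line.
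\end{lemma}

\begin{proof}
Suppose $\psi$ exists. We may assume that $B$ is smooth and projective, and that the induced map $B\to\Gr(2,14)$ is a morphism. It defines a globally generated rank two bundle $\cE$ such that $X$ is $G$-birational to $P=\PP_B(\cE)$, and $\cM$ is a free subsystem of $|\cO_P(1)|$. Put $c=\det\cE$. On a common resolution $W$ of $X$ and $P$ we have
\[
K_W+2M-\psi^*(K_B+c)\sim K_{W/P}\ge0 .
\]
Pushing this to $X$ shows that Lemma \ref{surface} applies with $j=2$.

We choose a general member $A$ of an invariant movable system on $B'$. Let $\tilde A\subset B$ be its proper transform, so that $\deg\cE|_{\tilde A}\le c'\cdot A$. Lemma \ref{span} requires $h^0(\cE|_{\tilde A})\ge13$.

If $B'$ is a conic bundle, $\PP^2$, or $\PP^1\times\PP^1$, take for $A$ a fiber, a line, or a curve of bidegree $(1,1)$. Then $h^0(\cE|_{\tilde A})\le c'\cdot A+2\le10$, a contradiction.

Otherwise $B'$ is a del Pezzo surface of degree at most $6$, and we take $A\in|-K_{B'}|$. This curve is elliptic and $c'\cdot A\le 2K_{B'}^2$. So $h^0(\cE|_{\tilde A})\ge13$ forces $K_{B'}^2=6$ and $\cE|_{\tilde A}$ to have a trivial quotient. The lines parametrized by $\tilde A$ then have a common point. Two general points of $B'$ lie on a member of $|-K_{B'}|$, so any two lines of our family meet. Since they span $\PP^{13}$, they all pass through one point, which is fixed by $G$. The projection from this point contradicts Lemma \ref{big}.
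\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We use the following fact \cite[Lemma 1.22]{Al}. If a three-dimensional pair $(T,\cM)$ with movable $\cM$ and $\QQ$-Cartier $M$ is terminal, then $\cM$ has finitely many base points, and both $T$ and $M$ are smooth at them. In particular, $M$ is a smooth nef Cartier divisor lying in the smooth locus of $T$. Terminality of the pair is preserved by the $(K+\cM)$-MMP.

Take an equivariant resolution of $X$ on which $\cM$ is free, and run the equivariant $(K+\cM)$-MMP over $X$. We get $f:Y\to X$ with $(Y,\cM)$ terminal and $K_Y+M$ nef over $X$. By the negativity lemma
\[
-K_Y\sim M+E,
\]
where $E$ is an effective integral $f$-exceptional divisor. By Lemma \ref{big}, $M$ is big.

Assume that $E\ne0$. Then the absolute equivariant $(K_Y+\cM)$-MMP ends with a $G$-Mori fiber space $T\to B$. On it $-K_T\sim M+E$, and both $M$ and $E$ are ample over $B$.

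If $\dim B=2$, then $M$ has degree $1$ on a general fiber, contrary to Lemma \ref{scroll}. If $\dim B=1$, then $B\simeq\PP^1$, and $h^0(F,M)\le h^0(F,-K_F)\le10$ for a general fiber $F$, contrary to Lemma \ref{span}.

So $B$ is a point and $E\equiv\epsilon M$ with $\epsilon>0$. The surface $M$ is a smooth del Pezzo surface with $-K_M=E|_M$. We have $H^1(T,E-M)=0$ by Kawamata--Viehweg vanishing (combined with duality if $\epsilon<1$). Hence $|E|$ cuts out the complete system $|-K_M|$. A general $E'\in|E|$ is thus a movable prime divisor meeting $M$ in a smooth elliptic curve, and $h^0(E',M)\le1+M^2\cdot E$. Lemma \ref{span} gives $M^2\cdot E\ge12$. Since $\epsilon M^2\cdot E=K_M^2\le9$, we get $\epsilon<1$.

The surface $E'$ is Cohen--Macaulay, being a $\QQ$-Cartier divisor on a terminal threefold, and it is smooth along an ample curve. So it is normal and Gorenstein, with $-K_{E'}=M|_{E'}$ ample of degree $>9$. By \cite{HW} it is a cone over an elliptic curve. The generators $\gamma$ of these cones cover $T$, and $-K_T\cdot\gamma=1+\epsilon<2$. This is impossible for a covering family of rational curves on a terminal variety.

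Therefore $E=0$ and $M$ is a K3 surface. The complete system $\cM|_M$ has no fixed curves, so $\cM=|-K_Y|$ is free \cite{SD}. Let $\pi:Y\to V$ be the anticanonical model. If the curve sections of $V$ are hyperelliptic, then $\cM$ maps $V$ onto a threefold of degree $11$ in $\PP^{13}$. This is a rational normal scroll, and its pencil of planes contradicts Lemma \ref{span}. So the curve sections are not hyperelliptic and $-K_V$ is very ample.
\end{proof}

\section{Fano threefolds without special classes}\label{s-general}

\begin{proposition}[cf. \cite{Mu}]\label{smooth}
In the notation of \ref{setup}, assume that $\Lambda$ has no special class. Then $V$ is smooth and $\Pic(V)=\ZZ\cdot K_V$.
\end{proposition}

We first embed $\bar S$ into a smooth threefold and then show that this threefold is $V$.

\begin{notation}\label{facts}
For a net $N\in\Gr(3,21)$ of skew forms on $\CC^7$, let $X_N\subset\Gr(3,7)$ be the scheme of $N$-isotropic subspaces. Let $\cN$ be the open set of nets for which $X_N$ is a smooth threefold. Let $\cF$ be the coarse moduli space of polarized K3 surfaces of degree $22$ with Du Val singularities. It is a normal $\QQ$-factorial quasi-projective variety. Let $\cU\subset\cF$ be the set of hyperplane sections of the threefolds $X_N$, $N\in\cN$. We use the following known results.
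\begin{enumerate}
\item[(a)] The $X_N$, $N\in\cN$, are exactly the smooth Fano threefolds of genus $12$ with $\Pic=\ZZ\cdot K$. A very general surface in $\cF$ lies in $\cU$, and it determines the net and the embedding uniquely up to $\PGL_7$ \cite{Mu}, \cite[Theorems 1.1 and 1.3]{BKM}.
\item[(b)] The set $\cU$ is open, because the forgetful map from deformations of a pair $(X_N,\bar S)$ to polarized deformations of $\bar S$ is smooth (\cite{Be}; for Du Val surfaces see \cite[\S1.2]{KLPZ}).
\item[(c)] $\dim\Pic(\cF)\otimes\QQ=11$ \cite{Br,GLT,BLMM}.
\item[(d)] If $\bar S\subset X_N$ is a surface in $\cU$, then its very general hyperplane section $C$ satisfies $h^0(A)h^1(A)\le12$ for every line bundle $A$ on $C$. Indeed, $C$ lies on a very general hyperplane section of $X_N$, which has Picard group $\ZZ\cdot C$, and \cite{La} applies.
\end{enumerate}
\end{notation}

\begin{lemma}\label{affine}
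The complement of $\cN$ in $\Gr(3,21)$ is a non-empty union of at most two prime divisors. In particular, $\cN$ is affine and $\cO(\cN)^*/\CC^*$ has rank at most one.
\end{lemma}

\begin{proof}
We work with triples of forms $(\sigma_1,\sigma_2,\sigma_3)\in\CC^{63}$. The scheme $X_N$ is never empty. It fails to be a smooth threefold at $U$ exactly when some $0\ne\phi\in\CC^3\otimes\wedge^2U$ annihilates the differential of its nine equations. In suitable bases $\phi=\sum_{i\le r}\sigma_i\otimes u_{i+1}\wedge u_{i+2}$, where $r=\rk\phi$ and indices are taken modulo $3$. The condition becomes
\begin{equation}\label{sing}
\sigma_i(u_j,\cdot)=\sigma_j(u_i,\cdot)\ \text{ on }\CC^7/U\qquad(i<j),
\end{equation}
where $\sigma_i$ is to be replaced by $0$ if $i>r$.

For $r=1$ this says that $u_2,u_3\in\ker\sigma_1$, so $\rk\sigma_1\le4$. Conversely, if $\rk\sigma_1\le4$, then $\ker\sigma_1$ contains an $N$-isotropic plane. Its orthogonal for $\sigma_2$ and $\sigma_3$ has dimension at least $3$, so the plane extends to an isotropic $U$. Forms of rank at most $4$ make up an irreducible variety of codimension $3$. Thus $r=1$ contributes a prime divisor.

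For $r\ge2$ the twelve conditions \eqref{sing} are independent. So the triples $(\sigma,U,[\phi])$ form an irreducible variety of dimension $12+8+(63-9-12)=62$. To see that its image is a divisor, it suffices to find one such triple for which $U$ is a node of $X_N$.

Take a basis $u_1,u_2,u_3,w_1,\dots,w_4$ of $\CC^7$, and $l_1,\dots,l_4\in U^*$ spanning $U^*$ with $\sum l_a=0$. Put $\sigma_i|_U=0$ and $\sigma_i(u_j,w_a)=l_a(u_i)l_a(u_j)$. Then \eqref{sing} holds with $r=3$. A vector $\sum m_a\otimes w_a$ with $m_a\in U^*$ is tangent to $X_N$ if and only if $\sum l_a\otimes(l_a\wedge m_a)=0$, that is, $m_a=t_al_a$. On this four-dimensional space the quadratic part of the equation $\phi$ is
\[
\sum_{a<b}t_at_b\sum_i\sigma_i(w_a,w_b)\,(l_a\wedge l_b)(u_{i+1},u_{i+2}).
\]
Its six coefficients can be chosen arbitrarily, so it is non-degenerate for general $\sigma_i(w_a,w_b)$.
\end{proof}

\begin{lemma}\label{eleven}
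Every surface lying on a prime divisor of $\cF$ disjoint from $\cU$ has a special class on its minimal resolution.
\end{lemma}

\begin{proof}
The eleven rank two lattices given by \eqref{types} have distinct discriminants and define eleven distinct prime divisors in $\cF$. All surfaces on them have special classes. These divisors miss $\cU$: sections of $D$ and $H-D$ restrict injectively to $C\in|H|$, so \eqref{BN} is incompatible with \ref{facts}(d). It remains to show that the number $k$ of all prime divisors missing $\cU$ is at most $11$.

A Lefschetz pencil on $X_N$ has both smooth and nodal members, so it gives a complete curve in $\cU$. Our $k$ divisors have degree zero on this curve. By \ref{facts}(c) their span in $\Pic(\cF)\otimes\QQ$ has dimension at most $10$. A linear relation between them gives an invertible function on $\cU$. This function is constant on Lefschetz pencils, so it comes from an invertible function on $\cN$. By Lemma \ref{affine} the space of relations has dimension at most one.
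\end{proof}

\begin{lemma}\label{inU}
If the minimal resolution of $\bar S\in\cF$ has no special class, then $\bar S\in\cU$.
\end{lemma}

\begin{proof}
Let $\cV\to\cN$ be the vector bundle with fibers $H^0(X_N,\omega_{X_N}^{-1})$. It is an affine $\PGL_7$-variety. Let $\cF^\sharp\to\cF$ be the coarse moduli space of our K3 surfaces together with a non-zero $2$-form. On the open subset of $\cV$ where the surface $\{s=0\}$ is Du Val we have a morphism to $\cF^\sharp$,
\[
(N,s)\longmapsto\bigl(\{s=0\},\ \Res s^{-1}\bigr).
\]
Its image is the preimage of $\cU$, and by \ref{facts}(a) its very general fiber is a single orbit. So an invariant regular function on $\cV$ descends to a rational function on the normal variety $\cF^\sharp$ whose polar divisor misses the preimage of $\cU$. By Lemma \ref{eleven} this function is regular at the points over $\bar S$.

Choose a polarized family $\cS$ over the local ring $R$ of a smooth curve, with special fiber $\bar S$ and with smooth generic fiber in $\cU$. Let $t$ be a uniformizer and $\omega$ a generator of $\omega_{\cS/R}$. After a finite base change the generic fiber of $(\cS,\omega)$ comes from a point $(N,s)$ of $\cV$ over the fraction field. We have just seen that all invariant functions take values in $R$ at this point. By semistable reduction for the quotient $\cV\to\cV/\!/\PGL_7$ \cite[Theorem A.8]{AHH}, after another base change and a translation by $\PGL_7$ we have $(N,s)\in\cV(R)$.

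Write $s=t^ms'$ with $m\ge0$ and $s'\not\equiv0\bmod t$. Then $\cS'=\{s'=0\}$ is a flat family of hyperplane sections of smooth threefolds $X_N$. It has the same generic fiber as $\cS$, and its dualizing sheaf is generated by $t^m\omega\wedge dt$. Let $P$ be a component of the special fiber of the normalization of $\cS'$, and let $c_P\ge0$ be its multiplicity in the conductor. Then
\[
m\operatorname{ord}_Pt+\operatorname{ord}_P(\omega\wedge dt)=-c_P .
\]
The threefold $\cS$ has isolated cDV singularities, so it is terminal. Hence $\operatorname{ord}_P(\omega\wedge dt)\ge0$, with equality only if $P$ is the proper transform of $\bar S$. It follows that $P$ is this proper transform and $c_P=0$. So $\cS'$ is normal and isomorphic to $\cS$ in codimension one. The polarizations agree, hence $\cS'\simeq\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
By Lemma \ref{inU}, $\bar S$ is a hyperplane section of a smooth $X_N\subset\PP^{13}$. Let $C$ be a very general hyperplane section of $\bar S$ and $A$ its canonical ring. By \ref{facts}(d) the Clifford index of $C$ is $5$.

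For a curve of genus at least $11$ and Clifford index at least $3$, the module $T^1(A)$ vanishes in degrees $\le-2$, and the deformations of degree $-1$ are unobstructed (\cite{Wa,ABS}; see \cite[\S\S3--5]{CDS}). Thus graded flat deformations of $A$ over $\CC[t_1,\dots,t_r]$, $\deg t_i=1$, are classified by linear maps $\CC^r\to T^1(A)_{-1}$. The anticanonical rings of $V$ and $X_N$ are such deformations with $r=2$. The two linear maps are injective because neither variety is a cone. So it suffices to show that $\dim T^1(A)_{-1}=2$.

Let $v_1,v_2$ correspond to $X_N$, and let $v_3\in T^1(A)_{-1}$ be arbitrary. The deformation given by $(v_1,v_2,v_3)$ yields a section of the twisted normal bundle $\cN_{X_N/\PP^{13}}(-1)$ whose restriction to $C$ represents $v_3$. Now $H^1(T_{X_N}(-1))=H^1(\Omega^2_{X_N})=0$, since $b_3(X_N)=0$. So this section is induced by a linear combination of the $14$ partial derivatives. On restricting to $C$, twelve of them give trivial deformations and the other two give $v_1,v_2$. Hence $v_3\in\langle v_1,v_2\rangle$.
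\end{proof}

\section{Fano threefolds with a class of type $(11,4)$}\label{s-quintic}

We keep the notation of \ref{setup}. The first lemma is also needed in \S\ref{s-comb}.

\begin{lemma}\label{birational}
Assume that all special classes have $\Delta\in\{33,37\}$. Let $L\in\Lambda$ be nef of type $(11,4)$, respectively $(13,6)$. Then $|\bar L|$ defines a birational map $\varphi:V\dashrightarrow Z$, where $Z=\PP^3$, respectively $Z$ is a smooth quadric in $\PP^4$. The induced map on $S$ is the morphism given by $|L|$. It is birational onto a Du Val member of $|-K_Z|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lifts}(iii) the class $H-\bar L$ has a nef and big lift. Lemmas \ref{extend} and \ref{degrees} then give $H^0(V,\bar L)=H^0(\bar S,\bar L)=H^0(S,L)$, of dimension $4$, respectively $5$.

Movable curves on $S$ have degree at least $7$, so no member of $|L|$ contains a sum of two of them. By \cite{SD} it follows that $|L|$ is free and not hyperelliptic, so it maps $S$ birationally onto a Du Val K3 surface. The image $Z$ of $V$ is rationally connected, hence it is a threefold.

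On a resolution of $\varphi$ let $\tilde L$ be the pull-back of the hyperplane class of $Z$. The Hodge inequality gives
\[
\deg\varphi\cdot\deg Z=\tilde L^3\le\frac{(H\cdot\tilde L^2)^2}{H^2\cdot\tilde L}=\frac{16}{11},\quad\text{respectively}\quad\frac{36}{13}.
\]
So $\varphi$ is birational onto $\PP^3$ or onto a quadric. The quadric is smooth, since otherwise its planes would split $L$ into two movable parts. The image of $S$ has degree $4$, respectively $6$, so it is anticanonical.
\end{proof}

\begin{proposition}\label{quintic}
Assume that $\Lambda$ has special classes, all with $\Delta=33$. Then $V$ is the anticanonical model of the blowup of $\PP^3$ along a smooth rational quintic, and the anticanonical system of this blowup is free.
\end{proposition}

\begin{proof}
By Lemma \ref{lifts}(iii) there is a nef class $L$ of type $(11,4)$. By Lemma \ref{birational}, $|H|$ is transformed into a $13$-dimensional system of quartics in $\PP^3$. This system cuts out on $S$ the system $|H|$ plus a fixed divisor of class $E=4L-H$. Here $E^2=-2$ and $L\cdot E=5$.

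Let $R$ be a root, $k=L\cdot R$ and $m=-E\cdot R$, so that $H\cdot R=4k+m$. The following cases cannot occur:
\begin{equation}\label{roots}
k=0,\ m\ge2;\qquad k=1,\ m\ge1;\qquad k=2,\ m\in\{1,2\}.
\end{equation}
Indeed, in the first two cases $L-R$ has positive degree by the Hodge index theorem, and type $(11-m,2)$, respectively $(7-m,0)$. In the third case $H-2L+R$ has type $(8+m,2m)$. Each of these would be a special class with $\Delta\ne33$. The same exclusions apply if $E$ is replaced by its image under an isometry of $\Lambda$ fixing $L$.

Reflect $E$ successively in $(-2)$-curves orthogonal to $L$ on which it is negative. By \eqref{roots} each step removes one copy of a fixed curve. We arrive at an effective root $\Gamma$ with $L\cdot\Gamma=5$ which is non-negative on all curves orthogonal to $L$.

We claim that $\Gamma$ is an irreducible curve. Otherwise there is a $(-2)$-curve $R\ne\Gamma$ with $m=-\Gamma\cdot R>0$, and $k=L\cdot R\ge1$. The reflected root $\Gamma-mR$ is effective, so $mk\le5$. By \eqref{roots} we get $k\ge3$ and $m=1$. Then $R'=\Gamma-R$ is an effective root with $\Gamma\cdot R'=-1$ and $L\cdot R'\le2$. The choice of $\Gamma$ excludes $L\cdot R'=0$, and \eqref{roots} excludes the other values.

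The fundamental cycles of the singular points of the quartic $\varphi(S)$ are roots orthogonal to $L$. Applying \eqref{roots} to their negatives, we see that $\Gamma$ meets each of them with multiplicity at most one. So $\varphi(\Gamma)$ is a smooth rational quintic, and all our quartics contain it. Its ideal sheaf is $4$-regular (see \cite{Gi}). Hence it is cut out by quartics, and these form a space of dimension $35-21=14$. So our system consists of all quartics through $\varphi(\Gamma)$.
\end{proof}

\section{Fano threefolds with five classes of type $(9,2)$}\label{s-comb}

\begin{construction}\label{comb}
Let $Q\subset\PP^4$ be a smooth quadric. A \emph{comb} is a curve $\ell_0\cup\dots\cup\ell_4\subset Q$ spanning $\PP^4$, where $\ell_1,\dots,\ell_4$ are disjoint lines meeting the line $\ell_0$. Let $Y_0\to Q$ be the blowup of $\ell_0$ followed by the blowups of the other four lines. Let $E_0,\dots,E_4$ be the exceptional divisors and $L$ the pull-back of the hyperplane class. Put
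\[
H=-K_{Y_0}=3L-\sum E_i,\qquad C_0=H-L,\qquad C_j=L-E_j\quad(1\le j\le4).
\]
Then $H,C_0,\dots,C_4$ is a basis of $\Pic(Y_0)$ and
\begin{equation}\label{plane}
E_0\sim C_0+\dots+C_4-2H .
\end{equation}
A connected reduced non-degenerate curve of degree $d$ in $\PP^n$ has $(d-n+2)$-regular ideal sheaf \cite{Gi}. Hence $|H|$ is free and $h^0(H)=30-16=14$.

Identify $Q$ with the variety of Lagrangian planes in a symplectic space $\CC^4$. Lines on $Q$ correspond to points of $\PP^3$, and two lines meet if and only if the points are orthogonal. So a comb is given by points $v_0,\dots,v_4$ of the plane $\PP(v_0^\perp)$ such that the lines $v_0v_j$ are distinct. Any automorphism of this plane fixing $v_0$ extends to a symplectic similitude. Thus the projective class of $(v_0,\dots,v_4)$ determines the comb.

Projection from $\ell_0$ makes $Y_0$ a $\PP^1$-bundle over the blowup of $\PP(v_0^\perp)$ at $v_1,\dots,v_4$, and the class of a line pulls back to $L-E_0$. It also identifies $E_0$ with the blowup of the plane at $v_0,\dots,v_4$. In the standard basis $h,e_0,\dots,e_4$ of $\Pic(E_0)$ we have $L|_{E_0}=h-e_0$, and therefore
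\begin{equation}\label{restr}
\begin{gathered}
H|_{E_0}=3h-2e_0-e_1-\dots-e_4,\\
C_0|_{E_0}=2h-e_0-\dots-e_4,\qquad C_j|_{E_0}=h-e_0-e_j .
\end{gathered}
\end{equation}
We call the comb \emph{good} if no three of the $v_i$ are collinear. The $v_i$ then lie on a smooth conic and define a point of the moduli space $M_{0,5}$ of five ordered points on $\PP^1$. We call it the \emph{modulus} of the comb. Every point of $M_{0,5}$ is the modulus of a good comb, unique up to $\Aut(Q)$.
\end{construction}

\begin{lemma}\label{good}
Let $V$ be the anticanonical model of $Y_0$ for a good comb.
\begin{enumerate}
\item[(i)] $V$ is as in \ref{setup}, and $Y_0\to V$ is small. The image $\Pi$ of $E_0$ is a plane. The singular points of $V$ are five nodes $P_0,\dots,P_4\in\Pi$, and the image of $C_i$ fails to be Cartier exactly at $P_i$.
\item[(ii)] The points $P_i$ lie on a smooth conic, and their class in $M_{0,5}$ is the modulus of the comb.
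\item[(iii)] The $C_i$ have type $(9,2)$, and every special class is $\pm C_i$ modulo $H$.
\item[(iv)] There is a birational map $V\dashrightarrow X$ which contracts $\Pi$ and is otherwise an isomorphism in codimension one. Here $X$ is a Fano threefold of genus $12$, degree $45/2$ and Picard number $5$, whose only singular point is of type $\frac12(1,1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=L+F+E_0$, where $F$ is the pull-back of the free pencil of conics through $v_1,\dots,v_4$. This shows that $|H|$ is birational, so $-K_V$ is very ample. It also shows that an $H$-trivial curve outside $E_0$ would be $L$-trivial. It would then be a fiber of some $E_j\to\ell_j$, but $H$ has degree $1$ on such fibers.

By \eqref{restr}, on the quartic del Pezzo surface $E_0$ the system $|H|$ contracts exactly the five disjoint $(-1)$-curves $\gamma_i\sim C_i|_{E_0}$, and it maps $E_0$ onto a plane. These curves have normal bundle $\cO(-1)^{\oplus2}$ in $Y_0$, and $C_i\cdot\gamma_k=-\delta_{ik}$. This proves (i).

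The curve $e_0$ maps isomorphically onto the conic through the $P_i$. The points $e_0\cap\gamma_i$ are the images of the $v_i$ under the projection of their conic from $v_0$. This proves (ii).

By (i), $\Lambda=\Pic(Y_0)$. On $S$ we have $L^2=6$, $L\cdot E_i=1$ and $E_i^2=-2$. Moreover $E_0\cdot E_j=1$ for $j\ge1$, and the remaining products $E_i\cdot E_j$ vanish. Hence $C_i$ has type $(9,2)$, $C_i\cdot C_k=4$ for $i\ne k$, and
\[
\Delta\Bigl(\sum y_iC_i\Bigr)=44\sum y_i^2-7\Bigl(\sum y_i\Bigr)^2\ge9\sum y_i^2 .
\]
For $\sum y_i^2=2,3,4$ the value is at least $60,69,64$. This proves (iii).

Finally, $E_0\cdot\gamma_i=-1$ for all $i$. So flopping the five curves gives a smooth projective $Y_0^+$, on which $E_0$ becomes $E_0^+\simeq\PP^2$ with normal bundle $\cO(-2)$. The divisor $2H+E_0^+$ is nef and big, and it is trivial exactly on the curves in $E_0^+$. By the base point free theorem it defines the contraction $Y_0^+\to X$ of $E_0^+$ to a point of type $\frac12(1,1,1)$, and it is the pull-back of the ample divisor $-2K_X$. Thus $-K_X^3=22+\frac12$ and $h^0(-K_X)=h^0(H)=14$.
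\end{proof}

\begin{proposition}\label{five}
In the notation of \ref{setup}, assume that all special classes have $\Delta=37$. Let $\bar C_0,\dots,\bar C_4\in\Cl(V)$ be distinct elements of type $(9,2)$. Then $(V;\bar C_0,\dots,\bar C_4)$ is obtained from a good comb as in Construction \ref{comb}.
\end{proposition}

\begin{proof}
By Lemma \ref{lifts}(iii) there are nef lifts $C_1,\dots,C_4$ of type $(9,2)$, and a nef lift $L$ of $H-\bar C_0$ of type $(13,6)$. Put $C_0=H-L$. For $i\ne k$, Lemma \ref{lifts}(ii) gives $C_i\cdot C_k\ge4$. Since $\Delta(C_i+C_k)=236-44\,C_i\cdot C_k>25$, we get
\begin{equation}\label{four}
C_i\cdot C_k=4 .
\end{equation}
By Lemma \ref{birational} we have a birational map $\varphi:V\dashrightarrow Q$. It transforms $|H|$ into a $13$-dimensional system $\mathcal H$ of cubic sections without fixed components. Put $R_j=L-C_j$ for $j\ge1$, and $R_0=\sum_{i=0}^4 C_i-2H$. These are roots, and
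\[
L\cdot R_i=1,\qquad R_0\cdot R_j=1,\qquad 3L-H=R_0+\dots+R_4 .
\]
Their degrees are $4$ and $1$, so by Lemma \ref{degrees} they do not move. Hence each $R_i$ is represented by a connected curve, and $\varphi(R_i)$ is a line $\ell_i$. The line $\ell_0$ meets all the others.

\emph{The lines $\ell_1,\dots,\ell_4$ are disjoint.} The hyperplanes through $\ell_j$ cut out the net $R_j+|C_j|$. If $\ell_i$ meets $\ell_j$, the two nets share a pencil. Its movable part $F$ satisfies $F\le C_i$ and $F\le C_j$, so $(C_i+C_j)\cdot F\le4$. Also $7\le H\cdot F\le9$. Then $C_i+C_j-F$ has square at least $4$ and degree between $9$ and $11$. So it is special with $\Delta\le33$, a contradiction.

\emph{All five lines lie in the base locus of $\mathcal H$.} For $j\ge1$, Lemma \ref{extend} shows that $R_j+|C_j|$ comes from the net $|\bar R_j|+|\bar C_j|$ on $V$. Here we use that $H-\bar R_j=\bar C_0+\bar C_j$ and $H-\bar C_j$ have nef and big lifts. So $\ell_j$ does not depend on $S$, and it lies on every member of $\mathcal H$. The fixed curve of $\mathcal H$ on $\varphi(S)$ is linearly equivalent to $\sum\ell_i$ and contains $\ell_1+\dots+\ell_4$. A line on a Du Val K3 surface does not move, so the residual curve is $\ell_0$.

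The five lines span $\PP^4$. Otherwise $\ell_1,\dots,\ell_4$ lie in one ruling of a quadric surface, which is then a fixed component of $\mathcal H$. So the lines form a comb, and comparing dimensions gives $\mathcal H=|-K_{Y_0}|$. The classes $\bar C_i$ are the images of the classes $C_i$ of Construction \ref{comb}.

Suppose that $v_1,v_2,v_3$ are collinear. Then $C_0-C_4=L-E_0-E_1-E_2-E_3$ is effective on $Y_0$. It has degree $0$, so it is contracted in $V$ and $\bar C_0=\bar C_4$. This contradiction shows that the comb is good.
\end{proof}

We call five points of $\PP^1$ a \emph{regular pentagon} if they form an orbit of an automorphism of order $5$. As an unordered set, a regular pentagon is unique up to $\PGL_2$.

\begin{proposition}\label{pentagon}
Let $V$ and $X$ be obtained from a good comb as in Lemma \ref{good}. Then $\Aut(V)$ is transitive on $\{\bar C_0,\dots,\bar C_4\}$ if and only if the modulus of the comb is a regular pentagon. All such combs give the same threefold $X=X_\star$ up to isomorphism, and some finite cyclic group acting on $X_\star$ satisfies \eqref{hyp}.
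\end{proposition}

\begin{proof}
By Lemma \ref{good}(iii) and Proposition \ref{five}, $V$ with \emph{any} ordering of its five classes $\bar C_i$ comes from a good comb. By \eqref{plane} the plane $\Pi$ does not depend on the ordering. By Lemma \ref{good}(i),(ii) the modulus of the comb is the correspondingly ordered set of nodes $P_i$ on their conic. So the isomorphism class of $(V;\bar C_0,\dots,\bar C_4)$ and the point $(P_0,\dots,P_4)\in M_{0,5}$ determine each other, compatibly with permutations. A subgroup of $\mathfrak S_5$ is transitive if and only if it contains a $5$-cycle. This proves the first assertion and the uniqueness of $V$. The uniqueness of $X$ follows, because Fano varieties isomorphic in codimension one are isomorphic.

Every connected component of the linear algebraic group $\Aut(V)$ contains an element of finite order. So a finite cyclic group $G$ permutes the $\bar C_i$ transitively. It preserves $\Pi$ and therefore acts on $X_\star$. Since $H^1(G,\ZZ)=0$, we obtain from \eqref{plane}
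\[
\Cl(X_\star)^G=\Cl(V)^G/\ZZ\Pi=\Bigl(\ZZ H\oplus\ZZ\sum\bar C_i\Bigr)\Big/\ZZ\Pi=\ZZ\cdot K_{X_\star}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

Let $X\leftarrow Y\to V$ be as in Proposition \ref{model}, and let $\Lambda$ be as in \ref{setup}.

\begin{notation}\label{rules}
Let $\bar D\in\Cl(V)$ satisfy $h^0(V,\bar D)\ge2$. Denote by $D_X\in\Cl(X)$ the class of the proper transform of a general member of the movable part of $|\bar D|$. Define $\lambda(D)>0$ by
\[
K_X^2\cdot D_X=\lambda(D)\,(-K_X)^3 .
\]
Thus $H_X=-K_X$ and $\lambda(H)=1$. We have three rules.
\begin{enumerate}
\item[(a)] If $\bar D_1,\dots,\bar D_n$ is a $G$-orbit, then $n\lambda(D_1)$ is a positive integer and $\sum D_{i,X}\sim-n\lambda(D_1)K_X$. This follows from \eqref{hyp}.
\item[(b)] If $\bar D-\sum\bar D_i$ is effective, then so is $D_X-\sum D_{i,X}$. Indeed, a sum of general members of the movable parts of the $|\bar D_i|$ is contained in a member of the movable part of $|\bar D|$.
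\item[(c)] If $\sum D_{i,X}\sim-K_X$, then the degrees of the movable parts of the $|\bar D_i|$ add up to at most $22$. Indeed, every member of $|-K_X|$ corresponds to a hyperplane section of $V$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{no25}
There is no special class with $\Delta\le25$.
\end{lemma}

\begin{proof}
Otherwise take $D$ as in \eqref{types} with minimal $\Delta(D)$. It is primitive and has degree at most $10$. Suppose that $D'$ has the same type and $\bar D'\ne\bar D$. Then Lemma \ref{lifts}(ii) and the parallelogram law give
\[
0<\Delta(D+D')\le4\Delta(D)-88<\Delta(D),
\]
contrary to minimality. So $\bar D$ is $G$-invariant by Lemma \ref{lifts}(i).

By minimality and Lemma \ref{lifts}(iii), both $\bar D$ and $H-\bar D$ have nef lifts, of the same types as $D$ and $H-D$. By Lemma \ref{extend} both classes move on $V$. Then $0<\lambda(D)<1$ by \ref{rules}(b), contrary to \ref{rules}(a).
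\end{proof}

Consequently Lemma \ref{degrees} applies, and Lemma \ref{lifts}(iii) applies to the types $(6,0)$, $(16,10)$, $(9,2)$ and $(13,6)$. By Lemma \ref{extend}, classes of these types have at least $2$, $7$, $3$ and $5$ independent sections on $V$, respectively. In particular, a class of type $(6,0)$ or $(9,2)$ has $0<\lambda<1$ and is not invariant.

\begin{lemma}\label{no36}
There is no class of type $(6,0)$.
\end{lemma}

\begin{proof}
Let $\bar B_1,\dots,\bar B_n$ be an orbit of such classes, so $n\ge2$. Let $B_i$ be nef lifts and $\lambda=\lambda(B_i)$. For $i\ne k$ we have $B_i\cdot B_k\ge2$ by Lemma \ref{lifts}(ii). Since $\Delta(B_i+B_k)=144-44B_i\cdot B_k>25$, we get $B_i\cdot B_k=2$. A sum of five such classes would have $\Delta=20$, so $n\le4$.

The class $H-B_1-B_2$ has type $(10,2)$. By Lemma \ref{extend} it has at least three independent sections on $V$. Hence $2\lambda<1$, and $n\ge3$ by \ref{rules}(a). The class $H-B_1-B_2-B_3$ has type $(4,-2)$, so it is effective on $V$ by Lemma \ref{extend}. Hence $3\lambda\le1$, and therefore $\lambda=1/n$.

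If $n=4$, then $\sum B_{i,X}\sim-K_X$, and \ref{rules}(c) gives $4\cdot 6\le22$. If $n=3$, the three classes $H-\bar B_i-\bar B_k$ form an orbit, and for each of them $\lambda\le1/3$. So their transforms on $X$ add up to $-K_X$. Now \ref{rules}(c) and Lemma \ref{degrees} give $3\cdot9\le22$. Both inequalities are false.
\end{proof}

\begin{lemma}\label{orbit5}
Suppose that there is a class $\bar C$ of type $(9,2)$. Then its orbit has five elements, $\lambda(C)=2/5$, and all special classes have $\Delta=37$.
\end{lemma}

\begin{proof}
Let $\bar C_1,\dots,\bar C_n$ be the orbit, so $n\ge2$. Let $C_i$ be nef lifts and $\lambda=\lambda(C_i)$. As in \eqref{four}, $C_i\cdot C_k=4$ for $i\ne k$. A sum of six such classes would have $\Delta=12$, so $n\le5$.

The class $H-C_1-C_2$ has type $(4,-2)$ and is effective on $V$ by Lemma \ref{extend}. Put $L_i=H-C_i$. By \ref{rules}(b),
\[
C_{2,X}\le L_{1,X}\le-K_X-C_{1,X},
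\]
and similarly with the indices exchanged. So $\lambda\le1/2$. If $\lambda=1/2$, these inequalities are equalities and $L_{1,X}+L_{2,X}\sim-K_X$. Then \ref{rules}(c) and Lemma \ref{degrees} give $2\cdot13\le22$, which is false. Hence $\lambda<1/2$ and $n\ge3$. Next, $n\lambda=1$ would give $9n\le22$ by \ref{rules}(c). So $n\lambda\ge2$, which leaves only $n=5$ and $\lambda=2/5$.

It remains to exclude a class $D$ of type $(11,4)$. For such a class,
\[
\Delta(D\pm C_i)=70\pm2(99-22D\cdot C_i)>25,
\]
so $D\cdot C_i\in\{4,5\}$. Replacing $D$ by $H-D$ exchanges these two values. So we may assume that $D\cdot C_i=4$ for $i=1,2,3$. Then $C_1+C_2+C_3-D$ has type $(16,10)$. Subtracting it from $H$ gives a class of type $(6,0)$, contrary to Lemma \ref{no36}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{types} and Lemmas \ref{no25}--\ref{orbit5} there are three cases.

Assume first that $\Lambda$ has no special class. By Proposition \ref{smooth}, $V$ is smooth with $\Pic(V)=\ZZ\cdot K_V$. Then $\pi$ and $f$ are isomorphisms, and we get (i).

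Assume next that special classes exist and all have $\Delta=33$. By Proposition \ref{quintic} the blowup of $\PP^3$ along a smooth rational quintic $\Gamma$ is a terminal crepant model of $V$. So it is isomorphic to $Y$ in codimension one, and $\Cl(Y)=\ZZ H\oplus\ZZ L$, where $L$ is the pull-back of a plane. Since $h^0(H-L)\ge20-16=4$, Lemma \ref{span} shows that $L$ is not invariant. Hence $\Cl(Y)^G=\ZZ H$. The reduced exceptional divisors of $f$ and $\pi$ are invariant and do not move, so they are zero. Thus $X\simeq V$. Moreover, $\Gamma$ lies on no quadric, since $H^2\cdot(H-2L)=0$ and such a quadric would be contracted in $V$. For a smooth rational quintic on no quadric, the singular locus of the anticanonical image of the blowup is one node \cite[\S6]{P16}. We get (ii).

In the remaining case all special classes have $\Delta=37$, and $G$ has an orbit $\bar C_0,\dots,\bar C_4$ of classes of type $(9,2)$. In particular, $5$ divides $|G|$. By Propositions \ref{five} and \ref{pentagon}, $V$ comes from a good comb whose modulus is a regular pentagon. So $V$ is terminal, $\pi$ is small, and $\rk\Cl(Y)^G=2$. Therefore $f$ contracts exactly one orbit of prime divisors. The systems $|\bar C_i|$ have no fixed components by Lemma \ref{degrees}. So by \eqref{plane} and Lemma \ref{orbit5} the image of $\Pi$ on $X$ has degree
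\[
\bigl(5\cdot\tfrac25-2\bigr)(-K_X)^3=0 .
\]
Thus the contracted orbit is $\{\Pi\}$. Hence $X$ and $X_\star$ are isomorphic in codimension one, and so they are isomorphic. We get (iii). The stated properties of $X_\star$ follow from Lemma \ref{good}(iv) and Proposition \ref{pentagon}.
\end{proof}

\end{document}
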